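\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{maintheorem}{Main Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}

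\begin{document}

\title{A Short Proof of the Uniform Izumi--Rees Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a normal domain essentially of finite type over an arbitrary field. We give short proofs of two theorems of Polstra: for a constant $C$ depending only on $R$, one has $e(R_\fq/fR_\fq)\leq C\ord_\fq(f)$ at every prime $\fq$, and $I\subseteq\fq^{(t)}$ implies $I^{(Cn)}\subseteq\fq^{(tn)}$. Both follow from a bound on the gaps in the Newton polygon of a characteristic polynomial over a Noether normalization. We also show that the explicit constant proposed in the original article fails for a cubic surface.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a Noetherian domain and $I\subseteq R$ an ideal. The \emph{symbolic power} $I^{(n)}$ consists of those $f\in R$ for which $sf\in I^n$ for some nonzerodivisor $s$ on $R/I$. The vanishing of a nonzero element $f$ of a prime $\fq$ can be measured by its \emph{order} $\ord_\fq(f)=\max\{n\mid f\in\fq^{(n)}\}$, or by the Hilbert--Samuel multiplicity $e(R_\fq/fR_\fq)$. The two agree when $R_\fq$ is regular. For one prime at a time, the following comparisons are well known.

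\begin{theorem}\label{thm:known}
Let $R$ be an excellent normal domain and $\fq\in\Spec(R)$.
\begin{enumerate}
\item \textup{(Zariski--Nagata, \cite{Nagata})} If $R_\fq$ is regular, then $\fp^{(n)}\subseteq\fq^{(n)}$ for all primes $\fp\subseteq\fq$ and all $n$.
\item \textup{(Izumi--Rees, \cite{Izumi,ReesDegree,ReesIzumi})} There is a constant $C_\fq$ with $e(R_\fq/fR_\fq)\leq C_\fq\ord_\fq(f)$ for all $0\neq f\in\fq$.
\item \textup{(Huneke--Katz--Validashti, \cite{HKV})} There is a constant $C_\fq$ with $\fp^{(C_\fq n)}\subseteq\fq^{(n)}$ for all primes $\fp\subseteq\fq$ and all $n$.
\end{enumerate}
\end{theorem}

The second and third Main Theorems of Polstra's article \cite{Polstra} remove the dependence on $\fq$. We give new proofs of both. The latter is stated here for arbitrary ideals, as in the last corollary of \cite[Section~4]{Polstra}.

\begin{maintheorem}[Uniform Izumi--Rees Theorem]\label{main:izumi}
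For every normal domain $R$ essentially of finite type over a field, there is a constant $C$ such that
\[
e(R_\fq/fR_\fq)\leq C\ord_\fq(f)\qquad\text{whenever }\fq\in\Spec(R)\text{ and }0\neq f\in\fq.
\]
\end{maintheorem}

\begin{maintheorem}[Improved Uniform Chevalley Theorem]\label{main:chevalley}
For every normal domain $R$ essentially of finite type over a field, there is a constant $C$ such that, for all ideals $I\subseteq R$, primes $\fq\in\Spec(R)$, and integers $t,n\geq1$,
\[
I\subseteq\fq^{(t)}\quad\Longrightarrow\quad I^{(Cn)}\subseteq\fq^{(tn)}.
\]
\end{maintheorem}

The first Main Theorem of \cite{Polstra} proposes an explicit constant over an algebraically closed field: $\fp^{(e(S)n+1)}\subseteq\fq^{(n)}$ for all primes $\fp\subseteq\fq$, where $S$ is the coordinate ring of an arithmetically normal projective closure of $\Spec(R)$. The containment is false with this constant, as Example~\ref{ex:cubic} shows. By Main Theorem~\ref{main:chevalley}, it holds with some constant in place of $e(S)$. The example also contradicts the inequality $e(R_\fq/fR_\fq)\leq e(S)\ord_\fq(f)$, from which \cite{Polstra} deduces Main Theorems~\ref{main:izumi} and~\ref{main:chevalley}. So the proofs below also close a gap.

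The idea is as follows. Take $R$ of finite type, with Noether normalization $A$, and let $Q$ be a prime of $A$. Suppose that $f\in R$ has moderate value at some extensions of the valuation $\ord_Q$ and far larger value at the others. The characteristic polynomial of $f$ then yields a fraction $b/a$ that is very close to $1$ at the first group of valuations and very close to $0$ at the second. Two division lemmas remove the denominator. The result is an element of $R_Q$ that separates the centers of the two groups. Hence extensions with a common center take comparable values on $f$, and taking norms gives both Main Theorems.

Apart from textbook material, the proofs use Huneke's uniform Artin--Rees and Brian\c{c}on--Skoda theorems \cite{Huneke} and, for Main Theorem~\ref{main:chevalley}, the containment theorem for symbolic powers in \emph{regular} rings \cite{ELS,HH}. Huneke's theorems are also used in \cite{Polstra}. They hold for a nodal curve, where Main Theorem~\ref{main:izumi} fails. We do not need Theorem~\ref{thm:known}, Rees valuations, equimultiplicity, projective closures, change of ground field, multipliers for symbolic powers in singular rings, or the gamma construction.

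Several earlier works are related. Proofs of Izumi's theorem at one point by intersection theory are in \cite{HS,BFJ}. Blum and Liu \cite{BL} treat families of klt singularities, and Luo and Polstra \cite{LP} obtain effective constants for strongly $F$-regular and klt type rings. At a single prime, our norm inequality (Theorem~\ref{thm:norm}) was deduced from Izumi's theorem by Sato \cite[\S2.4]{Sato}. Our division lemmas are modeled on the containment $\overline{I+\fm^n}\subseteq\overline{I}+\fm^{\lfloor n/c\rfloor}$ of Delfino and Swanson \cite{DS}, see also \cite{Rond}. We need control of the constants, and prove the required cases directly. The first lemma was suggested by the Bernstein--Walsh inequality for polynomials, and the second adapts the proof of the Grauert--Remmert normality criterion \cite{GR}. Containments of symbolic powers are transferred along finite extensions in \cite{HKVfinite}.

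Section~\ref{sec:prelim} states the results we quote and sets up norms. Main Theorem~\ref{main:izumi} is proved in Section~\ref{sec:izumi}. Section~\ref{sec:chevalley} contains the proof of Main Theorem~\ref{main:chevalley} and the counterexample.

\section{Integral Closure, Valuations, and Norms}\label{sec:prelim}

\subsection{Integral Closure and Uniform Containments}

Let $I$ be a nonzero ideal of a Noetherian domain $A$, and let $u\in A$. For a valuation $\nu$ that is nonnegative on $A$, let $\nu(I)$ be the least value of $\nu$ on $I$. The following are equivalent \cite[Section~6.8]{SH}:
\begin{itemize}
\item $u$ lies in the integral closure $\overline{I}$;
\item $\nu(u)\geq\nu(I)$ for every valuation $\nu$ of the fraction field that is nonnegative on $A$;
\item there is $0\neq\gamma\in A$ with $\gamma u^s\in I^s$ for all $s\gg0$.
\end{itemize}
Since valuations extend to field extensions, the second condition may be tested on valuations of an algebraic closure of the fraction field.

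\begin{theorem}[{\cite[Theorems~4.12 and~4.13]{Huneke}}]\label{thm:huneke}
Let $R$ be essentially of finite type over a field.
\begin{enumerate}
\item\label{AR} For finitely generated $R$-modules $N\subseteq M$, there is an integer $c\geq0$ with $I^{n+c}M\cap N\subseteq I^nN$ for all ideals $I$ and all $n\geq0$.
\item\label{BS} If $R$ is reduced, there is an integer $c\geq0$ with $\overline{I^{n+c}}\subseteq I^n$ for all ideals $I$ and all $n\geq0$.
\end{enumerate}
\end{theorem}

We call $c$ an \emph{Artin--Rees bound} or a \emph{Brian\c{c}on--Skoda bound}, respectively. Finite intersections and integral closures commute with localization, so the same bounds work in every localization of $R$.

\begin{theorem}[{\cite[Theorem~1.1]{HH}, after \cite{ELS}}]\label{thm:HH}
If $A$ is a regular ring of dimension at most $d$ that contains a field, then $J^{(dn)}\subseteq J^n$ for all ideals $J\subseteq A$ and all $n\geq1$. Here $d\geq1$.
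\end{theorem}

\subsection{Extensions of the Order Valuation}

\begin{notation}\label{not:ext}
Let $(A,\fm)$ be a regular local ring of positive dimension, with fraction field $K$ and valuation $v=\ord_\fm$. Let $B\supseteq A$ be a module-finite domain with fraction field $L$, and put $r=[L:K]$. Fix an extension of $v$ to an algebraic closure $\overline{K}$. List the $K$-embeddings of $L$ into $\overline{K}$ as $\sigma_1,\ldots,\sigma_r$, repeating each according to the inseparable degree, and put $w_i=v\circ\sigma_i$.
\end{notation}

Every extension of $v$ to $L$ is one of the $w_i$. Each $w_i$ is nonnegative on $B$, and its \emph{center} $\{f\in B\mid w_i(f)>0\}$ is a maximal ideal. Its ramification index is at most $r$, so its positive values are at least $1/r$.

Because $A$ is normal, the characteristic polynomial $\prod_i(T-\sigma_if)$ of any $f\in B$ lies in $A[T]$. In particular $\Tr(f)=\sum_i\sigma_if$ and $\Nm(f)=\prod_i\sigma_if$ lie in $A$, and $f$ divides $\Nm(f)$ in $B$. For an integer $m\geq0$,
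\begin{equation}\label{eq:integral}
w_i(f)\geq m\ \text{ for all }i\quad\Longrightarrow\quad f\in\overline{\fm^mB},
\end{equation}
since the coefficient of $T^{r-h}$ in the characteristic polynomial then lies in $\fm^{hm}$.

\begin{lemma}\label{lem:mult}
In Notation~\ref{not:ext}, suppose that $B$ is local and $f\in B$ is a nonzero nonunit. Then $e(B/fB)\leq v(\Nm(f))$.
\end{lemma}

\begin{proof}
The ideal $\fm B$ lies in the maximal ideal of $B$, and length over $A$ is at least length over $B$. So $e(B/fB)$ is at most the multiplicity of the $A$-module $B/fB$, whose dimension is $\dim A-1$. By the associativity formula \cite[Theorem~14.7]{Matsumura}, that multiplicity is
\[
\sum_{(\pi)}\operatorname{length}_{A_{(\pi)}}\bigl(B_{(\pi)}/fB_{(\pi)}\bigr)\,e(A/\pi A),
\]
where $(\pi)$ runs over the height one primes of the factorial ring $A$. The module $B_{(\pi)}$ is free over the discrete valuation ring $A_{(\pi)}$, and $f$ acts on it with determinant $\Nm(f)$. Hence the length is the exponent of $\pi$ in $\Nm(f)$. As $e(A/\pi A)=v(\pi)$, the sum is $v(\Nm(f))$.
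\end{proof}

\section{The Uniform Izumi--Rees Theorem}\label{sec:izumi}

\subsection{Two Division Lemmas}

The first lemma divides by an arbitrary element of a regular local ring. What matters is that the precision it requires is linear in the order of that element.

\begin{lemma}\label{lem:regular}
Let $(A,\fm)$ be a regular local ring, let $0\neq a\in A$ have order $n\geq1$, and let $\ell\geq1$. Then
\[
\overline{(a)+\fm^{3\ell n}}\subseteq(a)+\fm^{n+\ell}.
\]
\end{lemma}

\begin{proof}
Put $I=(a)+\fm^{3\ell n}$, and write $g^*$ for the initial form of $g$ in the polynomial ring $\Gr_\fm(A)$. Let $u\in\overline{I}$ have order less than $n+\ell$. It suffices to show that $a^*$ divides $u^*$. Indeed, we can then raise the order of $u$ by subtracting a multiple of $a$, without leaving $\overline{I}$, and repeat.

Consider a product of $(n+1)s$ factors, each equal to $a$ or lying in $\fm^{3\ell n}$. Either at least $ns$ factors equal $a$, or at least $s$ factors lie in $\fm^{3\ell n}$. In the second case the product has order at least $(3\ell n+n^2)s\geq(n+1)(n+\ell)s$. So for some $\gamma\neq0$ and all $s\gg0$,
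\[
\gamma u^{(n+1)s}\in I^{(n+1)s}\subseteq(a^{ns})+\fm^{(n+1)(n+\ell)s}.
\]
For $s\gg0$ the left side has order less than $(n+1)(n+\ell)s$, and so has the same initial form as a multiple of $a^{ns}$. Thus $(a^*)^{ns}$ divides $\gamma^*(u^*)^{(n+1)s}$.

Let an irreducible polynomial occur with exponent $\alpha$ in $a^*$ and exponent $\beta$ in $u^*$. Letting $s\to\infty$ gives $n\alpha\leq(n+1)\beta$. Since $\alpha\leq\deg a^*=n$, we get $\beta\geq\alpha-\frac{\alpha}{n+1}>\alpha-1$. Hence $\beta\geq\alpha$.
\end{proof}

The second lemma divides by a fixed element of $R$, and depends on $R$ being normal. It says that if $u/\Delta$ is almost idempotent, then it is almost an element of the ring.

\begin{lemma}\label{lem:normal}
Let $R$ be a normal domain essentially of finite type over a field, let $0\neq\Delta\in R$, and let $t\geq1$. There is an integer $\ell\geq t$ such that for every localization $B$ of $R$, every ideal $I\subseteq B$, and every $u\in B$,
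\[
u(u-\Delta)\in\overline{I^\ell}\quad\Longrightarrow\quad u\in\Delta B+I^t.
\]
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:huneke}(\ref{BS}), it is enough to prove this with $I^\ell$ in place of $\overline{I^\ell}$. Put $J=\sqrt{\Delta R}$ and $J_s=(\Delta R:_RJ^s)$, so that $J_0=\Delta R$ and $J_s=R$ for $s\gg0$. We show by induction on $s$ that some $\ell_s\geq t$ works for all $u\in J_sB$. Take $\ell_0=t$.

Suppose that $\ell_s$ has been found. Let $g_1,\ldots,g_p$ generate $J^{s+1}$, and consider the $R$-linear map
\[
\varphi\colon J_{s+1}\longrightarrow(R/J)^p,\qquad u\longmapsto(g_1u/\Delta,\ldots,g_pu/\Delta).
\]
If $\varphi(u)=0$ and $g\in J^s$, then $(gu/\Delta)J\subseteq J$. So $gu/\Delta$ is integral over $R$, and lies in $R$ by normality. Hence $\ker\varphi\subseteq J_s$.

Let $c$ be an Artin--Rees bound for both $\Delta^2R\subseteq R$ and $\varphi(J_{s+1})\subseteq(R/J)^p$, and also a Brian\c{c}on--Skoda bound for the reduced ring $R/J$. Put $\ell_{s+1}=2\ell_s+5c$.

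Let $u\in J_{s+1}B$ satisfy $u(u-\Delta)\in I^{\ell_{s+1}}$, and put $y_i=g_iu/\Delta\in B$. Then
\[
\Delta^2y_i(y_i-g_i)=g_i^2u(u-\Delta)\in I^{\ell_{s+1}}\cap\Delta^2B\subseteq\Delta^2I^{2\ell_s+4c}.
\]
As $g_i\in J$, this gives $y_i^2\in JB+I^{2\ell_s+4c}$. Modulo $JB$, the element $y_i$ is therefore integral over $I^{\ell_s+2c}$, and so lies in $I^{\ell_s+c}$. Writing $\varphi$ also for the localized map, we obtain
\[
\varphi(u)\in I^{\ell_s+c}(B/JB)^p\cap\varphi(J_{s+1}B)\subseteq\varphi(I^{\ell_s}J_{s+1}B).
\]
Thus $u\equiv u'$ modulo $I^{\ell_s}$ for some $u'\in J_sB$. Then $u'(u'-\Delta)\in I^{\ell_s}$, so $u'\in\Delta B+I^t$ by induction. Since $\ell_s\geq t$, the same holds for $u$.
\end{proof}

\subsection{Valuations with a Common Center}

\begin{theorem}\label{thm:valuations}
Let $A$ be a polynomial ring in finitely many variables over a field, and let $R\supseteq A$ be a module-finite normal domain with fraction field $L$. There is an integer $E$ with the following property. If $Q$ is a nonzero prime of $A$, and $w,w'$ are extensions of $\ord_Q$ to $L$ with the same center in $R$, then
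\[
w(f)\leq Ew'(f)\qquad\text{for all }0\neq f\in R.
\]
\end{theorem}

\begin{proof}
Let $K$ be the fraction field of $A$ and $L'$ its separable closure in $L$. The ring $R\cap L'$ is normal, is finite over $A$, and contains $f^{[L:L']}$ for every $f\in R$. A constant that works for $R\cap L'$ therefore works for $R$. So we may assume that $L/K$ is separable, of degree $r$.

We choose all constants first. Take a basis $\theta_1,\ldots,\theta_r\in R$ of $L/K$. Choose $0\neq\Delta\in A$ that multiplies the dual basis for the trace form into elements $\eta_1,\ldots,\eta_r$ of $R$. Then
\begin{equation}\label{eq:trace}
\Delta b=\sum_{h=1}^r\Tr(\eta_hb)\,\theta_h\qquad\text{for all }b\in L.
\end{equation}
Let $t-1$ be an Artin--Rees bound for $\Delta A\subseteq A$. Then $\ord_Q(\Delta)<t$ for every $Q$, since otherwise $\Delta\in\Delta QA_Q$. Let $\ell\geq t$ be given by Lemma~\ref{lem:normal}. We show that $E=(6\ell r)^{r}$ works.

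Fix $Q$ and $f$. Apply Notation~\ref{not:ext} to $(A_Q,\fm)$ and $B=R\otimes_AA_Q$. Put $f_i=\sigma_if$, and number the embeddings so that $w_1(f)\leq\cdots\leq w_r(f)$.

\begin{claim}\label{claim:gap}
Suppose that $j<r$, $w_j(f)>0$, and $w_{j+1}(f)\geq6\ell r\,w_j(f)$. Put $\delta_i=1$ for $i\leq j$ and $\delta_i=0$ for $i>j$. Then there is $\varepsilon\in B$ with $w_i(\varepsilon-\delta_i)>0$ for all $i$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $a_h\in A$ be the $h$th elementary symmetric function of $f_1,\ldots,f_r$, with $a_0=1$, and put
\[
a=a_j,\qquad b=\sum_{h=1}^j(-1)^{h-1}a_{j-h}f^h\in R.
\]
Thus $a$ is the sum of the products $f_{i_1}\cdots f_{i_j}$ with $i_1<\cdots<i_j$, and $\sigma_ib$ is the sum of those products in which the index $i$ occurs.

The product $f_1\cdots f_j$ has strictly smaller value than all the others. So $n:=v(a)$ equals $w_1(f)+\cdots+w_j(f)$, and $n$ is an integer with $1\leq n\leq r\,w_j(f)$. Each of the other products has value at least $w_{j+1}(f)\geq6\ell n$. Since $f_1\cdots f_j$ does not appear in $\sigma_ib-\delta_ia$,
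\begin{equation}\label{eq:almost}
w_i(b-\delta_ia)\geq6\ell n\qquad\text{for all }i.
\end{equation}
By \eqref{eq:integral}, it follows that $b(b-a)\in\overline{\fm^{6\ell n}B}$.

We first divide by $a$. Put $I=(a)+\fm^{3\ell n}\subseteq A_Q$. Let $\nu$ be a valuation of $\overline{K}$ that is nonnegative on $A_Q$, and hence on each $\sigma_iB$. Then
\[
\nu(\sigma_ib)+\nu(\sigma_ib-a)\geq6\ell n\,\nu(\fm)\geq2\nu(I).
\]
One of the two summands is at least $\nu(I)$, and $\nu(a)\geq\nu(I)$, so in either case $\nu(\sigma_ib)\geq\nu(I)$. This holds for all $i$, so $\nu(\Tr(\eta_hb))\geq\nu(I)$. By Lemma~\ref{lem:regular},
\[
\Tr(\eta_hb)\in\overline{I}\subseteq(a)+\fm^{n+\ell}\qquad\text{for all }h.
\]
By \eqref{eq:trace}, there is $u\in B$ with $au-\Delta b\in\fm^{n+\ell}B$. In the identity
\[
a(u-\delta_i\Delta)=(au-\Delta b)+\Delta(b-\delta_ia),
\]
both terms on the right have $w_i$-value at least $n+\ell$, the second by \eqref{eq:almost}. Hence
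\begin{equation}\label{eq:u}
w_i(u-\delta_i\Delta)\geq\ell\qquad\text{for all }i.
\end{equation}

We next divide by $\Delta$. By \eqref{eq:u} and \eqref{eq:integral}, we have $u(u-\Delta)\in\overline{\fm^\ell B}$. Lemma~\ref{lem:normal} gives $\varepsilon\in B$ with $u-\Delta\varepsilon\in\fm^tB$. With \eqref{eq:u}, this yields $w_i(\Delta(\varepsilon-\delta_i))\geq t>v(\Delta)$, which proves the claim.
\renewcommand{\qedsymbol}{$\blacksquare$}
\end{proof}

Now write $w=w_i$ and $w'=w_{i'}$. These have the same center in $B$. We may assume that $w(f)>w'(f)$. Then $i'<i$, and $f$ lies in the common center, so $w'(f)>0$. Let $i'\leq j<i$. An element $\varepsilon$ as in Claim~\ref{claim:gap} cannot exist, because the common center would contain both $\varepsilon$ and $\varepsilon-1$. Therefore $w_{j+1}(f)<6\ell r\,w_j(f)$ for each such $j$, and $w(f)\leq Ew'(f)$.
\end{proof}

\subsection{Local Norms}

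\begin{notation}\label{not:local}
Let $R$ be a normal domain essentially of finite type over a field. By finiteness of normalization, $R$ is a localization of a normal domain $R_0$ of finite type. Fix a Noether normalization $A\subseteq R_0$. Let $d=\dim A$, and let $r$ be the rank of $R_0$ over $A$.

For a nonzero prime $\fq$ of $R$, put $Q=\fq\cap A$, and let $\widehat{A}$ and $\widehat{R}$ be the completions of $A_Q$ and $R_\fq$. The ring $\widehat{R}$ is a domain, because $R_\fq$ is excellent and normal \cite[Theorem~32.2]{Matsumura}. It is a direct factor of the torsion-free $\widehat{A}$-algebra $R_0\otimes_A\widehat{A}$, so it is a finite extension of $\widehat{A}$ of rank at most $r$. We apply Notation~\ref{not:ext} to $\widehat{A}\subseteq\widehat{R}$, and write $\Nm_\fq$ for the norm.
\end{notation}

\begin{theorem}\label{thm:norm}
In Notation~\ref{not:local}, there is an integer $C_0\geq1$ such that
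\[
v(\Nm_\fq(f))\leq C_0\ord_\fq(f)\qquad\text{whenever }\fq\in\Spec(R)\text{ and }0\neq f\in\fq.
\]
\end{theorem}

\begin{proof}
Let $E$ be the constant of Theorem~\ref{thm:valuations} for $A\subseteq R_0$, and let $c$ be a Brian\c{c}on--Skoda bound for $R$. After multiplying $f$ by a unit of $R$, we may assume that $f\in R_0$. Put $m=\ord_\fq(f)\geq1$. Then $f$ is not integral over $\fq^{m+1+c}R_\fq$. By faithful flatness \cite[Proposition~1.6.2]{SH}, it is not integral over $\fq^{m+1+c}\widehat{R}$, an ideal that contains $Q^{m+1+c}\widehat{R}$. By \eqref{eq:integral}, some $w_i(f)$ is less than $m+1+c\leq(c+2)m$.

On the fraction field of $R_0$, every $w_i$ restricts to an extension of $\ord_Q$ with center $\fq\cap R_0$. By Theorem~\ref{thm:valuations}, every $w_i(f)$ is thus at most $E(c+2)m$. Since $v(\Nm_\fq(f))=\sum_iw_i(f)$, we may take $C_0=rE(c+2)$.
\end{proof}

\begin{corollary}[Main Theorem~\ref{main:izumi}]\label{cor:izumi}
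For all $\fq\in\Spec(R)$ and $0\neq f\in\fq$, we have $e(R_\fq/fR_\fq)\leq C_0\ord_\fq(f)$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:mult}, $e(R_\fq/fR_\fq)=e(\widehat{R}/f\widehat{R})\leq v(\Nm_\fq(f))$. Apply Theorem~\ref{thm:norm}.
\end{proof}

\begin{remark}
The valuative form of the Uniform Izumi--Rees Property in \cite{Polstra} follows with the same constant. By \cite{ReesDegree}, $e(R_\fq/fR_\fq)=\sum_\nu d_\nu\nu(f)$, where $\nu$ runs over the Rees valuations of $\fq R_\fq$ and the $d_\nu$ are positive integers. Any two of these valuations therefore satisfy $\nu(f)\leq C_0\ord_\fq(f)\leq C_0\nu'(f)$.
\end{remark}

\section{Zariski--Nagata Containments at Singular Primes}\label{sec:chevalley}

\subsection{Norms of Symbolic Powers}

Theorem~\ref{thm:norm} bounds the order of a norm from above. For an element of a symbolic power, Theorem~\ref{thm:HH} supplies a bound from below.

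\begin{lemma}\label{lem:symbolic}
In Notation~\ref{not:ext}, suppose that $A$ contains a field, $\dim A\leq d$, and $B$ is local. Let $\fa$ be a nonzero proper ideal of $B$, and let $0\neq f\in\fa^{(m)}$ with $m\geq1$. Then
\[
v(\Nm(f))\geq\frac{m\,w_1(\fa)}{d^2}.
\]
\end{lemma}

\begin{proof}
Fix a minimal primary decomposition of $\fa$. Let $\fa_h$ be the intersection of the components of height $h$, with $\fa_h=B$ if there are none. Since $\fa_1\cdots\fa_d\subseteq\fa$, one of these ideals $\fb=\fa_h$ has $w_1(\fb)\geq w_1(\fa)/d>0$. Put $J=\fb\cap A$, so that $v(J)\geq w_1(\fa)/d$. It suffices to prove that $d\,v(\Nm(f))\geq m\,v(J)$.

By going down, contraction from $B$ to $A$ preserves the heights of primes. So every associated prime $P$ of $J$ has height $h$, as does every prime $\fP$ of $B$ lying over $P$. Such a prime $\fP$ either does not contain $\fb$ or is an associated prime of $\fa$. In both cases $f\in\fb^mB_\fP$. Therefore $f\in\fb^mB_P$.

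Let $y_0,\ldots,y_p$ generate $\fb$, and put $g=\sum_jy_jX^j\in B[X]$. Its norm $G=\prod_i\sigma_ig$ lies in $A[X]$ and is a multiple of $g$ in $B[X]$, so the coefficients of $G$ lie in $J$. Let $\nu$ be a valuation of $\overline{K}$ that is nonnegative on $A_P$. By Gauss's lemma, the least value of $\nu$ on the coefficients of $G$ is $\sum_i\nu(\sigma_i\fb)$. Hence
\[
\nu(\Nm(f))=\sum_i\nu(\sigma_if)\geq m\sum_i\nu(\sigma_i\fb)\geq m\,\nu(J).
\]
So $\Nm(f)\in\overline{J^mA_P}$ for each of the finitely many associated primes $P$ of $J$. There is then $0\neq\gamma\in A$ such that, for all $s\gg0$,
\[
\gamma\Nm(f)^{ds}\in A\cap\bigcap_PJ^{dms}A_P=J^{(dms)}\subseteq J^{ms},
\]
where the last step is Theorem~\ref{thm:HH}. Apply $v$, divide by $s$, and let $s\to\infty$.
\end{proof}

\begin{theorem}[Main Theorem~\ref{main:chevalley}]
In Notation~\ref{not:local}, put $C=rd^2C_0$, with $C_0$ as in Theorem~\ref{thm:norm}. If $I$ is a nonzero ideal of $R$, $\fq\in\Spec(R)$, and $I\subseteq\fq^{(t)}$ with $t\geq1$, then $I^{(Cn)}\subseteq\fq^{(tn)}$ for all $n\geq1$.
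\end{theorem}

For $I=0$, Main Theorem~\ref{main:chevalley} holds with any positive constant.

\begin{proof}
Let $0\neq f\in I^{(Cn)}$, so that $f\in I\subseteq\fq$, and put $\fa=I\widehat{R}$. By flatness, a nonzerodivisor on $R/I$ remains one on $\widehat{R}/\fa$. Hence $f\in\fa^{(Cn)}$. Since $\fa\subseteq\fq^t\widehat{R}$, we have $w_1(\fa)\geq t/r$. Theorem~\ref{thm:norm} and Lemma~\ref{lem:symbolic} give
\[
C_0\ord_\fq(f)\geq v(\Nm_\fq(f))\geq\frac{Cnt}{rd^2}=C_0tn.\qedhere
\]
\end{proof}

\subsection{The Degree of a Projective Closure}

The next example shows that the constants in the Main Theorems cannot be taken to be the degree of an arithmetically normal projective closure, or any fixed multiple of that degree.

\begin{example}\label{ex:cubic}
Let $k$ be algebraically closed, let $D\geq3$, and put $N=D(D-1)$. Consider
\[
R=\frac{k[x,y,z]}{\bigl(x(y-z^{D-1})-y^D\bigr)},\qquad
S=\frac{k[x_0,x,y,z]}{\bigl(x(yx_0^{D-2}-z^{D-1})-y^D\bigr)}.
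\]
Put $u=y-z^{D-1}$. Then $y^D=z^N+u\,g(u,z)$ for a polynomial $g$ with no constant term. With $u'=x-g(u,z)$, the functions $u,u',z$ are coordinates on $\mathbb{A}^3$, and
\[
R=k[u,u',z]/(uu'-z^N).
\]
So $\Spec(R)$ is singular only at the origin. At a singular point of $\operatorname{Proj}(S)$ with $x_0=0$, the derivative with respect to $x$ gives $z=0$, and the equation then gives $y=0$. Thus the three-dimensional graded hypersurface $S$ has a singular locus of dimension at most one, and is a normal domain by Serre's criterion. It defines an arithmetically normal projective closure of $\Spec(R)$, with $e(S)=D$.

Let $\fp=(u,z)\subseteq\fq=(u,u',z)$. We have $u=z^N/u'\in\fp^{(N)}$. On the other hand $\Gr_\fq(R)=k[u,u',z]/(uu')$, so $\ord_\fq(u^m)=m$. Therefore
\[
u^m\in\fp^{(Nm)}\setminus\fq^{(m+1)}\quad\text{for all }m\geq1,\qquad\text{and}\qquad e(R_\fq/uR_\fq)=N=N\ord_\fq(u).
\]
If $\fp^{(Cn+1)}\subseteq\fq^{(n)}$ for all $n$, then $Nm\leq C(m+1)$ for all $m$, and so $C\geq D(D-1)$. For the cubic surface $D=3$, the element $u^2$ already shows that
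\[
\fp^{(3e(S)+1)}=\fp^{(10)}\not\subseteq\fq^{(3)}.
\]
\end{example}

\begin{remark}
The discrepancy with \cite{Polstra} traces back to the corollary that ends \S2.6 of that article. For $D=3$ and $f=y-z^2$, it predicts that $\nu(z^2)\geq\nu(y-z^2)$ for every Rees valuation $\nu$ of $\fq$. But one of the two exceptional curves of the blowup of $\fq$ has $\nu(z)=\nu(u')=1$ and $\nu(y-z^2)=5$.
\end{remark}

\end{document}
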